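\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\G}{\Gamma}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\orb}{\operatorname{orb}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\git}{/\!\!/}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\title{The Nash problem on twisted toric singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

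\begin{document}

\begin{abstract}
Ishii and Koll\'ar described the essential divisors of a toric variety
over an algebraically closed field and showed that all of them come from
families of arcs. We find the geometrically irreducible essential divisors
over any field, and all essential divisors over $\bR$. We determine the
pairs $(k,n)$ such that the Nash map is bijective for every affine toric
$n$-fold over $k$. Over an algebraically closed field of any
characteristic, bijectivity fails for a 3-fold which is \'etale locally
toric. For the moduli space of bundles of rank $r$ and degree $d$ on a
complex curve of genus at least 2, it holds exactly when $\gcd(r,d)\le2$.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Nash \cite{nash} attached an essential divisor to each irreducible family
of arcs through the singular locus of a variety, and asked whether all
essential divisors arise in this way. Ishii and Koll\'ar \cite{IK} gave a
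positive answer for affine toric varieties over an algebraically closed
field, and a 4-dimensional counter example in characteristic $\ne2,3$.

Both results have since been extended. Ishii treated non-normal toric
varieties \cite{I1} and the variant of the problem for arcs through a
fixed closed point \cite{I2}. Bourqui, Langlois and Mourtada \cite{BLM}
proved bijectivity, in characteristic zero, for non-rational normal
varieties with a torus action of complexity one. For complex surfaces the
answer is positive by Fern\'andez de Bobadilla and Pe Pereira \cite{FP};
see also \cite{dFD}. Complex 3-fold counter examples are due to de Fernex
\cite{dF} and to Johnson and Koll\'ar \cite{JK}.

In the toric results above the torus is split. Here we allow a Galois
group to act on the cone. This matters even over $\bC$: if a variety has
transversally toric singularities along a subvariety $Z$, then the
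monodromy along $Z$ gives such an action.

Our main result, Theorem \ref{main}, holds for affine toric varieties over
any field. Let $S$ be the set of lattice points in the relative interiors
of the singular faces of the cone. The divisor of a primitive Galois
invariant vector $v\in S$ is inessential if and only if $v$ is the sum of
a Galois stable part of a lattice basis which consists of points of $S$
and generators of edges, and which has a proper partial sum in $S$.
A quadratic splitting field allows us to treat non-invariant vectors as
well, so the answer over $\bR$ is complete. For a split torus the
criterion reduces to that of \cite{IK}. In that case arcs suffice to prove
that the divisors in question are essential. In general they do not, and
we show instead that an arbitrary resolution is toric at the relevant
point.

From this we get the exact range of validity of the theorem of Ishii and
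Koll\'ar. Let $\delta$ be the least dimension of a non-split $k$-torus.
The Nash map is bijective for all affine toric $n$-folds over $k$ if and
only if
$$
n\le\delta\quad\mbox{or}\quad n=\delta+1\le3,
$$
see Theorem \ref{range}. So it is bijective in all dimensions only when
$k$ is separably closed. The real toric 3-fold $x^2+y^2=z^3w$ is the
simplest counter example.

There are two applications over algebraically closed fields. In every
characteristic, the 3-fold
$$
x^2+xy+(z+w)y^2=z^3w,\qquad 4(z+w)\ne1,
$$
is \'etale locally toric, but one of its two essential divisors does not
come from arcs (Example \ref{closed}). And the Nash map of the moduli
space of semistable bundles of rank $r$ and degree $d$ on a complex curve
of genus $\ge2$ is bijective if and only if $\gcd(r,d)\le2$ (Theorem
\ref{moduli}).

One case is left open. If the Galois group acts on the cone through a
group of order $\ge3$, then for a divisor which is not geometrically
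irreducible we have in general only a sufficient condition for being
essential. Example \ref{limits} shows that this condition is not
necessary, and also that toric resolutions no longer decide the question.

General facts are collected in \S2. The criterion is proved in \S3, and
\S4 contains the counter examples and the applications.

Throughout, $k$ is an arbitrary field unless specified. Varieties are
separated and geometrically integral, and $\Sing X$ is the non-smooth
locus. A {\it resolution} is a proper birational morphism $f:Y\to X$ from
a regular variety which is an isomorphism over $X\setminus\Sing X$.
All our varieties have a resolution which is smooth over $k$ and for which
$f^{-1}(\Sing X)$ is a divisor.

\section{Arcs, essential divisors and base change}

\begin{defn}
A divisor $E$ over $X$ is {\it essential} if, for each resolution
$f:Y\to X$, its center on $Y$ is an irreducible component of
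$f^{-1}(\Sing X)$.

Let $\pi:X_\infty\to X$ be the space of arcs. A component of
$\pi^{-1}(\Sing X)$ is {\it good} if its generic arc is not contained in
$\Sing X$. Let $E\subset f^{-1}(\Sing X)$ be a prime divisor on a smooth
resolution $Y$. The arcs on $Y$ through $E$ form an irreducible set, and
we write $\alpha_E\in X_\infty$ for the image of its generic point. The
order of vanishing along $\alpha_E$ is $\ord_E$. We call $E$ a {\it Nash
divisor} if $\alpha_E$ is the generic point of a good component.

If $f^{-1}(\Sing X)$ is a divisor, then lifting arcs to $Y$ shows that
every good component comes from a unique Nash divisor on $Y$. This
assignment is the {\it Nash map}. Over an algebraically closed field, Nash
divisors are essential \cite[Theorem 2.15]{IK}. For toric varieties over
any field this will follow from Theorem \ref{main}. The Nash map is
{\it bijective} if all essential divisors are Nash divisors.
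\end{defn}

\begin{lem}\label{base}
Let $X'\to X$ be \'etale, or be obtained by an extension of the ground
field. Let $E$ be as above and let $E'$ be a component of $E\times_XX'$.
Then $E'$ is a Nash divisor if and only if $E$ is.
\end{lem}

\begin{proof}
We have $X'_\infty=X_\infty\times_XX'$, so the space of arcs through
$\Sing X'$ is flat over the space of arcs through $\Sing X$. The same base
change on $Y$ shows that $\alpha_{E'}$ is a generic point of the fiber
over $\alpha_E$. For a flat morphism, a generic point of a fiber is a
generic point of the source exactly when its image is a generic point of
the target.
\end{proof}

The next lemma is van der Waerden's purity theorem.

\begin{lem}\label{purity}
Let $O\subset R$ be a local inclusion of normal Noetherian local domains
with the same fraction field, where $O$ is $\bQ$-factorial. If every
height one prime of $R$ contracts to a height one prime of $O$, then
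$O=R$.
\end{lem}

\begin{proof}
Take $0\ne a\in R$. Some power of $a$ equals $b/c$, where $b,c\in O$ have
divisors without common component. If $c$ were not a unit, a height one
prime of $R$ would contain $c$, hence also $b$, and its contraction would
be a common component. So $c$ is a unit, and $a\in O$ by normality.
\end{proof}

\begin{say}\label{discrep}
Let $A_Y(E)$ denote the log discrepancy. We use two standard facts, see
\cite[\S2.1]{K}. If $Y$ is regular, then $A_Y(E)$ is at least the
codimension of the center of $E$. If moreover $Y\to Y'$ is a birational
morphism with $Y'$ normal and Gorenstein, and $E$ has a center on $Y$,
then
$$
A_{Y'}(E)=A_Y(E)+\sum_D\bigl(A_{Y'}(D)-1\bigr)\ord_E(D),
$$
where $D$ runs over the exceptional prime divisors of $Y\to Y'$.
\end{say}

\section{The Nash problem for toric varieties over a field}

\begin{say}\label{notation}
Our notation for fans follows \cite{F}. Let $T$ be an $n$-dimensional
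$k$-torus, split by a finite Galois extension $L/k$ with group $\G$. Let
$X$ be an affine $T$-variety such that $X_L$ is a normal toric variety for
$T_L$. The open orbit need not have a $k$-point. Thus
$$
X_L=\Spec A,\qquad A=L[M\cap\sigma^\vee],
$$
the group $\G$ acts on the dual lattices $M,N$ preserving the cone
$\sigma\subset N_\bR$, and $\gamma(x^u)\in L^*x^{\gamma u}$ for
$\gamma\in\G$.

Put $P=(N\cap\sigma)\setminus\{0\}$, and write $v\le v'$ if
$v'-v\in\sigma$. Let $S\subset P$ consist of the points such that the
smallest face of $\sigma$ containing them is singular. Then
$S+P\subset S$. An {\it edge vector} is the primitive generator of a
1-dimensional face. Let $S^+$ be the union of $S$ and the set of edge
vectors of $\sigma$.

For $v\in P$ let $\nu_v$ be the monomial valuation
$$
\textstyle\nu_v(\sum c_ux^u)=\min\{\langle v,u\rangle:c_u\ne0\}.
$$
If $v$ is primitive, its restriction to $k(X)$ defines a divisor $E_v$
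over $X$, which determines the orbit $\G v$. It is geometrically
irreducible if and only if the stabilizer $\G_v$ equals $\G$.

A resolution $Y$ is {\it toric} if $Y_L$ is given by a subdivision of
$\sigma$. By Galois descent, every $\G$-invariant projective regular
subdivision which contains the regular faces of $\sigma$ gives a toric
resolution. Let $v\in S$ be primitive, lying in the relative interior of a
cone $\tau$ of the subdivision. Then the center of $E_v$ is a component of
$f^{-1}(\Sing X)$ if and only if no proper face of $\tau$ meets $S$.
\end{say}

\begin{prop}\label{arcs}
The Nash divisors over $X$ are the $E_v$ with $v$ minimal in $S$.
\end{prop}

\begin{proof}
Over $\bar k$ this is \cite[Theorem 3.16]{IK} together with the bijections
of \cite[3.6]{IK}. Now apply Lemma \ref{base}.
\end{proof}

\begin{defn}\label{contractible}
Let $v\in S$ be primitive and let $H\subset\G_v$ be a subgroup. We say
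that $v$ is {\it $H$-contractible} if $v=e_1+\dots+e_c$, where
\begin{enumerate}
\item $e_1,\dots,e_c\in S^+$ are part of a basis of $N$,
\item $H$ permutes $e_1,\dots,e_c$, and
\item the sum of some proper subset of the $e_i$ lies in $S$.
\end{enumerate}
This is a finite condition, since only finitely many elements of $P$ are
$\le v$. A minimal element of $S$ is never $H$-contractible.
\end{defn}

\begin{say}[Plan of the proof]
Lemmas \ref{resolve}--\ref{two} turn suitable decompositions of $v$ into
toric resolutions over $k$. In the other direction, we factor the
monomials in the local ring of an arbitrary resolution at the center of
$E_v$. This gives a Galois stable decomposition of $v$. Either its terms
can be grouped into two invariant summands, one of them in $S$, or
Proposition \ref{rigidity} shows that the local ring is toric.
\end{say}

Resolutions of fans as in the next lemma are known, see for instance
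\cite{W}. We give a short proof of the form we need.

\begin{lem}\label{resolve}
A $\G$-invariant fan $\Sigma$ has a $\G$-invariant regular subdivision,
obtained by star subdivisions, which contains all regular cones of
$\Sigma$ and in which every other cone has a new ray.
\end{lem}

\begin{proof}
For each singular cone $\lambda\in\Sigma$, in order of decreasing
dimension, take the star subdivision at the sum $b_\lambda$ of its edge
vectors. The resulting cones are
$\rho+\langle b_{\lambda_1},\dots,b_{\lambda_s}\rangle$, where
$\rho\in\Sigma$ is regular and $\rho<\lambda_1<\dots<\lambda_s$. They form
an invariant simplicial fan. Label the ray of $b_\lambda$ by
$\dim\lambda$. Then:
\begin{itemize}
\item[$(*)$] the labels are $\G$-invariant, the labeled rays of any cone
have distinct labels, and its other rays span a regular cone of $\Sigma$.
\end{itemize}

Suppose that an invariant simplicial fan with $(*)$ is not regular. Take
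a cone of maximal multiplicity and a primitive lattice point $p$ in its
half-open parallelepiped. If $p$ and $\gamma p$ lie in a common cone,
their coefficients at the labeled rays agree. So $p-\gamma p$ is a lattice
point whose coefficients at the edge vectors of a regular cone lie in
$(-1,1)$, and hence $p=\gamma p$. Thus the star subdivisions at the
points of $\G p$ affect disjoint sets of cones. Perform them all, and give
the new rays one new label. The fan stays invariant, $(*)$ is preserved,
no regular cone is divided, and the new cones have less than the maximal
multiplicity. So the process ends with a regular fan.
\end{proof}

\begin{lem}\label{prescribe}
Let $e_1,\dots,e_c\in S^+$ be part of a basis of $N$. Assume that there is
$\ell\in M_\bQ$ such that $\ell(\gamma e_i)\le\ell(e_i)$ for all $\gamma$
and $i$, with equality only if $\gamma e_i\in\{e_1,\dots,e_c\}$. Then
$\tau=\langle e_1,\dots,e_c\rangle$ belongs to the fan of a toric
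resolution of $X$.
\end{lem}

\begin{proof}
Let $V$ be the union of the orbits $\G e_i$ and the edge vectors of
$\sigma$. Define an invariant function $\psi$ on $V$ as $\ell(e_i)$ on
$\G e_i$ and as a large constant elsewhere. Then $\psi\ge\ell$, with
equality exactly at the $e_i$. The lower faces of the cone generated by
the vectors $(p,\psi(p))$, $p\in V$, project to an invariant projective
subdivision of $\sigma$ containing $\tau$. A regular face of $\sigma$
meets $V\subset S^+$ only in its edge vectors, so it is not divided.
Finish with Lemma \ref{resolve}.
\end{proof}

The next lemma adapts the 2-dimensional construction of \cite{BG} and
\cite[Lemma 3.15]{IK}.

\begin{lem}\label{two}
Let $v=a+b$ be primitive, with $a\in S$ and $b\in P$.
\begin{enumerate}
\item[(i)] If a subgroup $H\subset\G$ fixes $a$ and $b$, then $v$ is
$H$-contractible.
\item[(ii)] Assume that $b\in S^+$, and that some $\ell\in M_\bQ$
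satisfies $\ell(\gamma p)<\ell(p)$ whenever $p\in\{a,b\}$ and
$\gamma p\ne p$. Then on some toric resolution the center of $E_v$ is not
a component of $f^{-1}(\Sing X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $v$ is primitive, $a$ and $b$ are linearly independent. Among the
lattice points of the triangle with vertices $0,a,v$ which are off the
line $\bR v$, let $v_1$ be nearest to that line. Put $v_2=v-v_1$. The
triangle $0,v_1,v$ has no further lattice points, so $v_1,v_2$ is a basis
of $N\cap(\bR a+\bR b)$. We have
$$
v_1=sa+tv,\qquad v_2=sb+(1-s-t)v
$$
with $s>0$, $t\ge0$ and $s+t\le1$. Hence $v_1\in S$, and either $v_2\in S$
or $v_2=sb$. In particular $b\in S^+$ implies $v_2\in S^+$. So (ii)
follows from Lemma \ref{prescribe} applied to $v_1,v_2$, and (i) is proved
if $b\in S$.

It remains to prove (i) when $b\notin S$. Then $b$ is interior to an
$H$-stable regular face. After moving part of $b$ into $a$, we may assume
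that $b=\rho_1+\dots+\rho_m$ is the sum of one $H$-orbit of edge vectors
of that face. Construct $v_1,v_2$ for this pair. If $v_2\in S$ we are
done. Otherwise $v_2=b$, and we claim that $v_1,\rho_1,\dots,\rho_m$ are
part of a basis. They are independent, because $v_1$ is not in the face
$\langle\rho_1,\dots,\rho_m\rangle$. Let
$p=\alpha v_1+\sum\beta_i\rho_i\in N$ have coefficients in $[0,1)$. For
$\gamma\in H$, regularity of the face gives $p-\gamma p=0$. So the
$\beta_i$ are equal and $p=\alpha v_1+\beta_1v_2$, which forces $p=0$.
This proves the claim and (i).
\end{proof}

\begin{say}\label{factor}
Now let $Y\to X$ be any resolution and let $v\in S$ be primitive. Let
$(R,\mathfrak m)$ be the local ring of $Y_L$ at the center of $\nu_v$. It
is regular, hence factorial, and $\G_v$ acts on it. Let $g_j$, $j\in J$,
be the prime elements of $R$, up to units, which divide some monomial of
$A$. There are $v_j\in P$ such that
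$x^u=(\mbox{unit})\prod g_j^{\langle v_j,u\rangle}$ for all $u\in M$.
Applying $\nu_v$ gives
\begin{equation}\label{sum}
v=\sum_{j\in J}m_jv_j,\qquad m_j=\nu_v(g_j)\ge1,
\end{equation}
and $\G_v$ permutes the terms.

Call $j$ {\it toric} if $\ord_{g_j}=\nu_{v_j}$. If $v_j\notin S$, then the
center of $\ord_{g_j}$ meets the smooth locus of $X_L$, over which $Y_L$
is isomorphic to $X_L$. In this case $j$ is toric and $v_j$ is an edge
vector. In particular all $v_j$ lie in $S^+$.
\end{say}

\begin{prop}\label{rigidity}
With this notation:
\begin{enumerate}
\item[(i)] $\sum_{j\ \mathrm{toric}}m_j\ge\dim R$.
\item[(ii)] If every $j$ is toric, then the $v_j$ are part of a basis of
$N$, and $R$ is the local ring of $U_\tau$ at the generic point of
$\orb(\tau)$, where $\tau=\langle v_j:j\in J\rangle$.
\end{enumerate}
\end{prop}

\begin{proof}
We use a local version of Cox's homogeneous coordinates \cite{C}. In the
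regular ring $\widetilde R=R[s_j^{\pm1}:j\in J]$ put
$$
y_j=g_js_j,\qquad \chi^u=x^u\prod_jy_j^{-\langle v_j,u\rangle}
\quad(u\in M).
$$
The $\chi^u$ are units. The subring $B=L[\chi^u,y_j]$ is the coordinate
ring of $T_L\times\bA^J$, and $\phi:\Spec\widetilde R\to\Spec B$ is
birational. Since $Y_L\to X_L$ is an isomorphism over the open orbit,
$\phi$ induces isomorphisms of local rings where $\prod g_j\ne0$.

Extend a valuation $\mu$ of $L(X)$ to $\widetilde R$ by
$\widetilde\mu(\sum r_\beta s^\beta)=\min\mu(r_\beta)$. Let $\mu$ be
monomial and nonnegative on $R$. Then
\begin{equation}\label{gauss}
\widetilde\mu\Bigl(\sum c_{u,\alpha}\chi^uy^\alpha\Bigr)
=\min\Bigl\{\sum_j\alpha_j\mu(g_j):c_{u,\alpha}\ne0\Bigr\}.
\end{equation}
Indeed, $\chi^uy^\alpha=x^ug^\beta s^\beta$ with
$\beta_j=\alpha_j-\langle v_j,u\rangle$, and terms with the same $\beta$
involve distinct monomials $x^u$.

If $j$ is toric, then (\ref{gauss}) for $\mu=\ord_{g_j}$ shows that the
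divisor $(g_j)$ of $\Spec\widetilde R$ has valuation $\ord_{y_j}$, so it
is not $\phi$-exceptional. Conversely, if it is not exceptional, then its
valuation is $\ord_{y_j}$, which restricts to $\nu_{v_j}$ on $L(X)$. Thus
the exceptional divisors of $\phi$ are the $(g_j)$ with $j$ not toric.

By (\ref{gauss}), $\widetilde\nu_v$ is the monomial valuation of $B$ with
weights $m_j$ on the $y_j$. Its value group is $\bZ$, and its log
discrepancy over $\Spec B$ is $\sum m_j$. Its center on
$\Spec\widetilde R$ is $\mathfrak m\widetilde R$, of height $\dim R$. So
\ref{discrep} gives
$$
\sum_{j\in J}m_j\ \ge\ \dim R+\sum_{j\ \mathrm{not\ toric}}m_j,
$$
which is (i).

Now let every $j$ be toric, and put
$\mathfrak q=B\cap\mathfrak m\widetilde R$. By Lemma \ref{purity},
$B_{\mathfrak q}=\widetilde R_{\mathfrak m\widetilde R}$. Grade
$\widetilde R$ by $\bZ^J$, using the exponents of the $s_j$. Then $B$ and
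$\mathfrak q$ are graded. As $s_j$ is a unit of $B_{\mathfrak q}$, we have
$s_jb=b'$ with $b,b'\in B\setminus\mathfrak q$, and we may take $b,b'$
homogeneous. All $y_i$ lie in $\mathfrak q$, so a homogeneous element
outside $\mathfrak q$ has the degree of some $\chi^u$. Therefore the map
$M\to\bZ^J$, $u\mapsto(\langle v_j,u\rangle)_j$, is surjective. That is,
the $v_j$ are part of a basis.

Finally $L[M\cap\tau^\vee]\subset R$, and $v$ is interior to $\tau$ by
(\ref{sum}). So $R$ dominates the local ring of $U_\tau$ along
$\orb(\tau)$. No prime divisor of $\Spec R$ is exceptional over $U_\tau$,
and the two rings agree by Lemma \ref{purity}.
\end{proof}

\begin{thm}\label{main}
Let $X$ be an affine toric variety over a field $k$.
\begin{enumerate}
\item[(i)] Every essential divisor is $E_v$ for a primitive $v\in S$.
\item[(ii)] If a primitive $v\in S$ is not $\G_v$-contractible, then $E_v$
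is essential.
\item[(iii)] Assume that $E_v$ is geometrically irreducible, or that $\G$
acts on $\sigma$ through a group of order $\le2$. Then the following are
equivalent:
\begin{enumerate}
\item[(a)] $E_v$ is essential;
\item[(b)] the center of $E_v$ on every toric resolution is a component of
$f^{-1}(\Sing X)$;
\item[(c)] $v$ is not $\G_v$-contractible.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{resolve}, applied to the faces of $\sigma$, gives a resolution
whose exceptional set is a union of divisors $E_v$ with $v\in S$. This
proves (i).

For (ii), put $H=\G_v$, and let $Y$ be a resolution on which the center of
$E_v$ is not a component of $f^{-1}(\Sing X)$. We show that $v$ is
$H$-contractible. By Lemma \ref{two}(i) we may assume that $v$ is minimal
in the set $S^H$ of $H$-fixed elements of $S$.

We claim that every $j$ in \ref{factor} is toric. This is clear if no
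$v_j$ lies in $S$. If $v_j\in S$, then $\sum_{i\in Hj}v_i$ lies in $S^H$
and is $\le v$, so it equals $v$. Hence $J$ is a single $H$-orbit. Some
index is toric by Proposition \ref{rigidity}(i), so all are.

Thus Proposition \ref{rigidity}(ii) applies. The sum $\sum v_j$ is
interior to $\tau$, as $v$ is, so it lies in $S^H$. Minimality gives
$v=\sum v_j$. The closed point of $\Spec R$ is not a component of the
preimage of $\Sing X$, so a proper face of $\tau$ meets $S$. Then the sum
of the $v_j$ in that face lies in $S$. This proves (ii).

In (iii) only (b)$\Rightarrow$(c) remains. Let $v$ be $\G_v$-contractible.
If $\G_v=\G$, apply Lemma \ref{prescribe} with $\ell=0$ to the vectors of
Definition \ref{contractible}. By \ref{notation}, (b) fails.

Otherwise $\G$ acts on $\sigma$ through an involution $\gamma$ with
$\gamma v\ne v$. As $v$ is not minimal in $S$, we can write $v=a+b$ with
$a\in S$ and $b\in S^+$; if at first $b\notin S$, keep one edge vector of
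$b$ and move the rest into $a$. Put $\alpha=a-\gamma a$ and
$\beta=b-\gamma b$. Choose such a decomposition with $|\alpha|+|\beta|$
minimal, for some norm.

Suppose that $\alpha=pd$ and $\beta=-qd$, with $d\in N$ primitive and
$p,q>0$. Then $p\ne q$, because $\gamma v\ne v$. The point $a-d$ lies on
the segment $[a,\gamma a]$, so it is in $S$. The point $b+d$ lies on
$[b,\gamma b]$. It is in $S^+$, since there is no lattice point strictly
between two edge vectors of a regular face. Passing to $(a-d,b+d)$
replaces $p+q$ by the smaller number $|p-2|+|q-2|$, a contradiction.

Hence some $\ell\in M_\bQ$ is positive on those of $\alpha,\beta$ which
are nonzero. By Lemma \ref{two}(ii), (b) fails.
\end{proof}

\begin{cor}\label{split}
If $\G$ acts trivially on $\sigma$, then the Nash map is bijective.
\end{cor}

\begin{cor}
Let $k=\bR$ and $\G=\operatorname{Gal}(\bC/\bR)$. The essential divisors
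missed by the Nash map are exactly the $E_v$ for which $v\in S$ is
primitive, $\G$-fixed, not minimal in $S$ and not $\G$-contractible.
\end{cor}

Both corollaries follow from Theorem \ref{main}, Proposition \ref{arcs}
and Lemma \ref{two}(i). We need one more case of bijectivity. Its proof
uses an invariant form of the 3-dimensional resolutions of \cite{BG}.

\begin{prop}\label{three}
If $n=3$ and $\G$ acts on $\sigma$ through a group of order 3, then the
Nash map is bijective.
\end{prop}

\begin{proof}
Here $\dim\sigma=3$, and we may assume that $\sigma$ is singular. For an
invariant Euclidean metric, a generator $\gamma$ is a rotation by
$120^\circ$ about an axis through the interior of $\sigma$. Let
$\theta(a,b)$ be the angle between $a$ and $b$ around the axis, with
$\theta=0$ if one of them lies on the axis. If $\theta(a,b)<120^\circ$,
then a form $\ell$ as in Lemma \ref{two}(ii) exists.

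We first construct a resolution. For each compact facet $F$ of the convex
hull of $P$, let $\varphi_F$ be the linear form equal to 1 on $F$. It is
$\ge1$ on $P$. So a point of $P$ with $\varphi_F<2$ is not a sum of two
points of $P$; it is an edge vector or a minimal element of $S$.

Subdivide the compact faces using the heights $|p|^2+\epsilon(p)$ at their
lattice points, where $\epsilon$ is a small generic invariant function.
All these points become vertices, so the cells are triangles or
parallelograms. Suppose that a cell has vertices with $p_1+p_3=p_2+p_4$.
By genericity, after relabeling, $p_2=\gamma p_1$ and
$p_4=\gamma^{\pm1}p_3$. With the plus sign, $\gamma$ fixes the center of
the cell and acts on the parallelogram with order 3, which is impossible.
With the minus sign, $p_1-p_4$ lies on the axis, contradicting
$\varphi_F(p_1-p_4)=0$. So all cells are triangles.

The cones over them are terminal, hence of type $\frac1r(1,a,-a)$. Each
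has a canonical resolution by star subdivisions at interior points with
$\varphi_F=1+j/r$, $0<j<r$; see \cite[\S5]{R}. We get a toric resolution
of $X$ all of whose exceptional divisors are Nash divisors.

Let $E_v$ be essential with $v$ not minimal in $S$. By \ref{notation},
$v$ is interior to a cone $\tau$ of this resolution which has dimension
$\ge2$ and no proper face meeting $S$. If $\dim\tau=3$, its facets lie in
the boundary of $\sigma$, so $\tau=\sigma$, which is not regular. Thus
$\tau=\langle\rho_1,\rho_2\rangle$ for edge vectors $\rho_i$, and $\tau$
passes through the interior of $\sigma$. It does not cross $\gamma\tau$,
so $\theta(\rho_1,\rho_2)\le120^\circ$. Write $v=m_1\rho_1+m_2\rho_2$. If
$m_i>1$, then Lemma \ref{two}(ii) applies to $(v-\rho_i,\rho_i)$. Hence
$v=\rho_1+\rho_2$.

Let $F$ be a compact facet containing $\rho_1,\rho_2$. Write $v=p+q$ with
$p,q\in P$, one of them in $S$. As $\varphi_F(v)=2$, both lie in
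$F\cap S^+$. They are on opposite sides of $\tau$. Let $p$ be on the side
away from the axis. Its direction around the axis is then strictly between
those of $\rho_1$ and $\rho_2$.

If $\gamma F\ne F$, then $F$ lies in the closed $120^\circ$ sector
$\varphi_F\le\varphi_F\circ\gamma^{\pm1}$, and $p$ is in the interior of
this sector. So $\theta(p,q)<120^\circ$, and $E_v$ is not essential.

If $\gamma F=F$, then the lattice in the plane of $F$ is hexagonal.
Replace $p$ by a lattice point of the triangle $\rho_1\rho_2p$ such that
the new triangle is unimodular, and replace $q$ by $v-p\in F$. Since
$[\rho_1,\rho_2]$ is an edge of our triangulation,
$|p-q|\ge|\rho_1-\rho_2|$. So the angle $\rho_1p\rho_2$ is at most
$90^\circ$. The cotangent of the angle between two basis vectors of the
hexagonal lattice is an odd multiple of $1/\sqrt3$, so this angle is at
most $60^\circ$. But $\rho_1,\rho_2$ are vertices of $F$. They therefore
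lie beyond the two sides through $p$ of the equilateral triangle
$p,\gamma p,\gamma^2p$, and the angle exceeds $60^\circ$. This
contradiction ends the proof.
\end{proof}

\section{Counter examples with toric singularities}

\noindent
The examples rest on the following observation. Any way of writing
$v=a+b$ with $a\in S$ and $b\in P$ prevents $E_v$ from being a Nash
divisor. A resolution on which $E_v$ does not appear gives more, namely a
Galois stable decomposition. So we look for vectors which decompose, but
never stably.

Call $v\in S^\G$ {\it rigid} if it is not the sum of a $\G$-stable family
of two or more elements of $P$, repetitions being allowed. Then $v$ is
primitive and $E_v$ is essential by Theorem \ref{main}. The following
direct argument also works after completion.

\begin{lem}\label{rigid}
Let $v$ be rigid. Let $A'$ be $A$ or, if $\sigma$ spans $N_\bR$, its
completion $L[[M\cap\sigma^\vee]]$. Let $R\supset A'$ be a regular local
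ring to which the action of $\G$ extends. Assume that $\nu_v$ extends to a
$\G$-invariant $\bZ$-valued valuation $\nu$ dominating $R$. Then $\nu_v$
is the restriction of $\ord_g$ for a prime element $g\in R$.
\end{lem}

\begin{proof}
Factoring monomials in $R$ gives a stable decomposition (\ref{sum}). It
must have a single term, so there is a prime $g$ with
$\ord_g(x^u)=\langle v,u\rangle$ for all $u$. Each $a\in A'$ lies in the
ideal generated by the monomials of value $\ge\nu_v(a)$, so
$\ord_g\ge\nu_v$ on $A'$. On the other hand $\nu(g)\ge1$ gives
$\ord_g\le\nu$ on $R$.
\end{proof}

\begin{exmp}\label{norm}
Let $k'/k$ be a separable extension of degree $p\ge2$. Consider the
hypersurface
$$
\operatorname{Norm}_{k'/k}(x)=z^{p+1}w^{p-1}
$$
of dimension $p+1$. Over $L$ it becomes $x_1\cdots x_p=z^{p+1}w^{p-1}$,
which is normal and toric. Here
$$
\textstyle
N=\{(a_1,\dots,a_p;c,d)\in\bZ^{p+2}:\sum a_i=(p+1)c+(p-1)d\},
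$$
the cone $\sigma$ is given by the nonnegativity of all coordinates, and
$\G$ permutes the $a_i$ transitively.

The vector $v=(2,\dots,2;1,1)$ is larger than $(2,1,\dots,1;1,0)\in S$. In
a stable decomposition of $v$, the unique summand with $c=1$ is
$\G$-fixed. It satisfies $pa_1=p+1+(p-1)d$ with $d\in\{0,1\}$, so it
equals $v$. Thus $v$ is rigid, and the Nash map is not bijective.
\end{exmp}

\begin{say}\label{enlarge}
Here is a way to make more examples. Let $\G=\operatorname{Gal}(L/k)$ act
on a lattice $N$ of rank $\ge3$. Let $\sigma_0$ be an invariant rational
cone, and let $h\in M^\G$ be positive on $\sigma_0\setminus\{0\}$. Fix
$v\in N\cap\sigma_0$. Add a small invariant, centrally symmetric, rational
polytope spanning $\ker h$ to the polytope $\sigma_0\cap(h=1)$. Let
$\sigma$ be the cone over the sum. It is not simplicial, and it has the
same lattice points with $h\le h(v)$ as $\sigma_0$. For the toric variety
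$X=\Spec L[M\cap\sigma^\vee]^\G$, all nonzero lattice points of $\sigma_0$
lie in $S$, and $v$ has the same decompositions in $\sigma$ as in
$\sigma_0$.
\end{say}

\begin{thm}\label{range}
Let $\delta$ be the least dimension of a non-split $k$-torus, with
$\delta=\infty$ if $k$ is separably closed. The Nash map is bijective for
every affine toric variety of dimension $n$ over $k$ if and only if
$n\le\delta$ or $n=\delta+1\le3$.
\end{thm}

\begin{proof}
Rational Galois representations of dimension $<\delta$ with finite image
are trivial. If $\delta=1$, then $k$ has a separable quadratic extension.
If $\delta=2$, it has none, so every nontrivial Galois image in
$GL_2(\bZ)$ has order 3.

Let $n\le\delta$ and $\sigma\ne0$. The span of $\sigma$ contains a nonzero
fixed vector, so $\G$ acts trivially on it and Corollary \ref{split}
applies. If $n=2$, the minimal resolution is defined over $k$, and its
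exceptional divisors come from minimal elements of $S$. If $n=3$ and
$\delta=2$, then Corollary \ref{split} or Proposition \ref{three} applies.

For the converse, a product with $\bG_m$ does not change $S$ or the notion
of contractibility. So it is enough to find, in the smallest dimension
claimed, a primitive non-minimal $v\in S$ which is not
$\G_v$-contractible. Example \ref{norm} does this for $\delta=1,2$. Let
$3\le\delta<\infty$, and let $\G\subset GL(\Lambda)$ be a nontrivial
Galois image, with $\Lambda$ of rank $\delta$. We need an example of
dimension $\delta+1$.

Suppose first that $\G$ has a quotient of prime order $p$. Then
$\delta\le p-1$ by minimality, and $\delta\ge p-1$ since $\G$ has an
element of order $p$. So $p=\delta+1\ge4$. Let $\bZ/p$ permute the basis
of $N=\bZ^p$ cyclically. Let $h$ be the sum of the coordinates, and let
$\sigma_0$ be generated by the vectors with entries in $\{0,1\}$ and
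$h\ge2$. The vector $v=(1,\dots,1)$ is a sum of two of these. Every
nonzero lattice point of $\sigma_0$ has $h\ge2$, so the sum of a free
orbit has $h\ge2p$. The fixed lattice points are multiples of $v$. Hence
$v$ is rigid for the cone given by \ref{enlarge}.

Now suppose that $\G$ is perfect. By a theorem of Zassenhaus, see
\cite{M}, the only nontrivial perfect group with a fixed point free
representation is $SL_2({\mathbb F}_5)$. This group has no faithful
rational representation of dimension $\le4$, while its quotient $A_5$ has
one. So by minimality of $\delta$, some nonzero vector of $\Lambda$ has a
nontrivial stabilizer. Let $H$ be maximal among the stabilizers of nonzero
vectors. Fix an invariant rational inner product, and let
$u\mapsto\bar u$ be the average over $H$, with image $\bar\Lambda$.

We claim that $\bar\Lambda\not\subset\Lambda$. Otherwise $\Lambda^H$ is a
proper nonzero orthogonal summand of $\Lambda$. The decomposition of a
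positive definite lattice into indecomposable orthogonal summands is
unique \cite{Kn}, so $\G$ permutes these summands. There are at most
$\delta$ of them, and each has rank $<\delta$. By minimality of $\delta$,
both the permutation action and the action on each summand are trivial.
This is a contradiction.

Choose $\lambda\in\Lambda$ such that $\bar\lambda$ is primitive in
$\bar\Lambda$ and not in $\Lambda$. The stabilizer of $\bar\lambda$ is
$H$. Choose an $H$-invariant form $\mu:\Lambda\to\bZ$ with
$\mu(\bar\lambda)=1$, and put
$\mu_0(u)=(u,\bar\lambda)/(\bar\lambda,\bar\lambda)$. Take a large integer
$j$ such that $j\bar\lambda\in\Lambda$ and $j\mu_0$ is integral on
$\Lambda$. On $N=\Lambda\oplus\bZ$, with last coordinate $h$, put
$$
a=(2j\bar\lambda+\lambda,\ j+1),\qquad
b=(2j\bar\lambda-\lambda,\ j),\qquad v=a+b,
$$
$$
\ell(u,h)=(2j+1)h-\mu(u)-j\mu_0(u).
$$
Then $v\in N$ and $\ell\in M$ are $H$-invariant, $\ell(a)=0$ and
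$\ell(b)=1$. For $\gamma\notin H$, both $\ell(\gamma a)$ and
$\ell(\gamma b)$ equal $2j^2(1-\mu_0(\gamma\bar\lambda))+O(j)$, so they
are positive.

Let $\sigma_0$ be generated by $\G a\cup\G b$. In an $H$-stable
decomposition of $v$ in $\sigma_0$, one summand has $\ell=1$. The others
add up to an $H$-fixed lattice point of the face $\langle Ha\rangle$. This
point is $s\bar a$, where $s\ge0$ and $\bar a=((2j+1)\bar\lambda,j+1)$.
Since $\bar a$ is primitive in $\bar\Lambda\oplus\bZ$, the number $s$ is
an integer. It is not 1, as $\bar a\notin N$. It is less than 2, as
$h(v)=2j+1$. So $s=0$. Thus, for the cone given by \ref{enlarge}, $v$ is
primitive, not minimal, and not $\G_v$-contractible.
\end{proof}

\begin{exmp}\label{closed}
Let $k$ be algebraically closed, of any characteristic. Put
$q_s(x,y)=x^2+xy+sy^2$. The varieties
\begin{align*}
X_3&=\bigl(q_{z+w}(x,y)=z^3w,\ 4(z+w)\ne1\bigr)\subset\bA^4,\\
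X_4&=\bigl(q_t(x,y)=z^3w,\ 4t\ne1\bigr)\subset\bA^5
\end{align*}
are \'etale locally toric. Each has one good component and two essential
divisors.
\end{exmp}

\begin{proof}
Write $s$ for $z+w$ or $t$. Adjoining a root of $\xi^2+\xi+s$ gives an
\'etale double cover on which $q_s$ splits. This cover is \'etale over
$Z=(x_1x_2=z^3w)$, respectively over $Z\times\bA^1$.

Blow up the singular locus $(x=y=z=0)$. The exceptional divisor $F$ is
irreducible, and the blow-up is smooth outside the chart
$$
X'=\bigl(q_s(x',y')=zw\bigr),\qquad x'=x/z,\quad y'=y/z.
$$
This chart has one node, respectively a curve of nodes. Blowing it up
gives a resolution with one more exceptional divisor $E$. On the double
cover, in the coordinates of Example \ref{norm}, $F$ corresponds to the
minimal elements $(1,2;1,0)$ and $(2,1;1,0)$ of $S$, and $E$ corresponds
to $(2,2;1,1)$. By Lemma \ref{base}, $F$ is a Nash divisor and $E$ is not.
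It remains to show that $E$ appears on every resolution $Y$.

The generic fiber of $X_4$ over the $t$-line is Example \ref{norm} with
$p=2$. A resolution of $X_4$ restricts to a resolution of this fiber, so
Lemma \ref{rigid} applies. (A related use of monodromy is the perfect
square condition in \cite{JK}.)

For $X_3$ we follow the method of \cite{dF}. Both $X_3$ and $X'$ are flat
over an open subset of the $(z,w)$-plane. The preimage of each irreducible
curve is irreducible; for $(z=0)$ and $(w=0)$ this holds because $q_s$ is
irreducible over $k(s)$. The generic fiber is a smooth conic minus a
closed point. So both class groups are torsion, and $X_3$ and $X'$ are
$\bQ$-factorial.

Let $R$ be the local ring of $Y$ at the center of $E$. By Lemma
\ref{purity}, $\Spec R$ has a prime divisor $D$ which is exceptional over
$X_3$. The functions $x,y,z$ vanish on any such divisor, and
$\ord_E(z)=1$. Hence $D$ is unique and has equation $z$. Therefore
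$x',y'\in R$, and $R$ dominates the local ring of the node of $X'$. By
Lemma \ref{purity} again, some prime divisor of $\Spec R$ is exceptional
over $X'$, and it must be $D$. The blow-up of the node shows that
$A_{X'}(E)=2$ and $A_{X'}(D)\ge2$. Then $A_Y(E)\le1$ by \ref{discrep}, so
$E$ is a divisor on $Y$.
\end{proof}

\begin{thm}\label{moduli}
Let $\cM$ be the moduli space of semistable bundles of rank $r$ and degree
$d$ on a smooth projective complex curve $C$ of genus $g\ge2$. The Nash
map of $\cM$ is bijective if and only if $\gcd(r,d)\le2$.
\end{thm}

\begin{proof}
In this proof $n=\gcd(r,d)$. By Luna's slice theorem, $\cM$ at a
polystable bundle $F$ and $\Ext^1(F,F)\git\Aut F$ at the origin have a
common \'etale neighborhood \cite{La}. If $F$ is defined over an extension
$K$ of $\bC$, then so are the slice and the pointed neighborhood. By
\cite{NR}, $\cM$ is smooth if $n=1$ or $g=r=2$, and otherwise $\Sing\cM$
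is the strictly semistable locus.

{\it Let $n\ge3$.} Put $L=\bC((s))$ and $K=\bC((s^n))$, so $\G=\bZ/n$. An
immersed arc in the fine moduli space for $(r/n,d/n)$ gives a stable
bundle on $C_L$ with pairwise non-isomorphic conjugates $F_i$,
$i\in\bZ/n$. Their direct sum descends to a bundle $F$ on $C_K$. Put
$X=\Ext^1(F,F)\git\Aut F$.

The spaces $\Ext^1(F_i,F_j)$ are nonzero and are permuted freely by $\G$.
Choose bases which are permuted by $\G$, and regard the basis vectors as
the arrows $i\to j$ of a quiver. Then $X$ is toric over $K$. The lattice
$M$ consists of the integral circulations, that is, the functions on
arrows with equal inflow and outflow at each vertex. The cone
$\sigma^\vee$ consists of the nonnegative ones. Dually, the points of
$\sigma$ are represented by nonnegative real weights on the arrows.

Let $v$ give each arrow $i\to j$ the weight $\{(j-i)/n\}$, the fractional
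part. For $0\le i,j<n$, the same $v$ is represented by the weight 1 if
$j<i$ and 0 otherwise. So $v\in N^\G$.

Let $a$ have weight 1 on the arrows $i\to0$ with $i\ne0$, and 0 elsewhere.
Then $a\le v$, and $a\ne v$ as seen on a cycle $1\to2\to1$. The quiver
stays strongly connected if one arrow is deleted, so distinct arrows span
distinct edges of $\sigma$. Now $a$ is also the sum of the arrows $0\to j$
with $j\ne0$. So the smallest face containing $a$ is not simplicial. Hence
$v$ is a non-minimal element of $S$.

Next, $v$ is rigid. The $\G$-orbit of an arrow $0\to1$ is an invariant
circulation $u_0$ with $\langle v,u_0\rangle=1$. A stable decomposition of
$v$ therefore has a fixed summand $b$ with $\langle b,u_0\rangle=1$. By
averaging, $b$ is represented by invariant nonnegative weights, and these
equal $1/n$ on the arrows of $u_0$. Any arrow $i\to j$ can be closed up to
a cycle along $u_0$. So its weight is congruent to $(j-i)/n$ modulo $\bZ$.
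Thus $b\ge v$, and $b=v$.

Let $Y\to\cM$ be any resolution, and pull it back along the regular
morphism $\Spec L[[M\cap\sigma^\vee]]\to\cM$. By Lemma \ref{rigid},
$\nu_v$ is the valuation of a divisor on the pull-back. By flatness this
divisor dominates an exceptional divisor $E\subset Y$. The valuation ring
of $E$ is determined by $\nu_v$, so $E$ does not depend on $Y$ and is
essential. On the common \'etale neighborhood, $E$ and $E_v$ have a common
component. So $E$ is not a Nash divisor, by Lemma \ref{base} and
Proposition \ref{arcs}.

{\it Let $n=2$}, with $\cM$ singular. We show that blowing up the reduced
singular locus gives a resolution with irreducible exceptional divisor.
Then there is only one essential divisor, and the Nash map is bijective.
The computation is a form of the desingularization of Seshadri and Nori
\cite{S}.

Put $m=(r/2)^2(g-1)+1\ge3$. The points $F_0\oplus F_1$ with
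$F_0\not\cong F_1$ form an irreducible stratum, with transversal
singularity the cone over $\bP^{m-2}\times\bP^{m-2}$. Over this stratum
the blow-up is smooth with irreducible exceptional divisor. At
$F_0\oplus F_0$ the local model is $\bA^m\times Q$, where
$Q=(\bC^3)^m\git SO_3$ has dimension $3m-3$. It is enough to prove that
the blow-up of $\Sing Q$ is smooth and has no exceptional divisor over the
vertex.

The invariants of vectors $a_1,\dots,a_m\in\bC^3$ are generated by
$q_{ij}=a_i\cdot a_j$ and $\omega_{ijk}=\det(a_i,a_j,a_k)$. Let $I$ be
generated by the determinants of triples among the $a_i$ and the
$a_i\times a_j$. Equivalently, $I$ is generated by the $\omega_{ijk}$ and
the $2\times2$ minors of $(q_{ij})$. The quotient by $I$ is the ring of
symmetric matrices of rank $\le1$. So $I$ is the ideal of the locus of
parallel vectors, which is $\Sing Q$.

Up to the action of $GL_m$, the blow-up is covered by two charts, in which
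$I$ is generated by the determinant of $(a_1,a_2,a_3)$ or of
$(a_1,a_2,a_1\times a_2)$. By Cramer's rule, the ring of a chart is
obtained by adjoining the coordinates of all $a_i$ and $a_i\times a_j$ in
that basis.

In the first chart, the matrix $\beta$ of
$(a_2\times a_3,a_3\times a_1,a_1\times a_2)$ is symmetric. Its
determinant is $\omega_{123}$ and its adjugate is $(q_{ij})_{i,j\le3}$. So
the ring is generated by the entries of $\beta$ and the coordinates of
$a_4,\dots,a_m$. In the second chart it is generated by
$q_{11},q_{12},q_{22}$ and the coordinates of $a_3,\dots,a_m$. In both
cases there are $3m-3$ generators, so the chart is an affine space. The
exceptional divisors are $\det\beta=0$ and $q_{11}q_{22}=q_{12}^2$. They
are irreducible and $q_{11}$ does not vanish on them identically, as
required.
\end{proof}

Finally we show that the hypothesis in Theorem \ref{main}(iii) cannot be
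dropped. The underlying phenomenon, that an invariant fan need not descend
to a variety, was studied by Huruguen \cite{H}.

\begin{exmp}\label{limits}
Over $\bQ$ there are affine toric varieties $X$ and primitive vectors
$v\in S$ with the following properties.
\begin{enumerate}
\item $\dim X=4$, and $E_v$ is essential although $v$ is
$\G_v$-contractible.
\item $\dim X=7$, and $E_v$ is not essential although it appears on every
toric resolution.
\end{enumerate}
\end{exmp}

\begin{proof}
For $c=1,2$ take a Galois extension with group $\G=\bZ/3\times\bZ/c$. Let
$N$ have a basis consisting of a fixed vector $t$ and a free orbit
$r_{is}$, where $i\in\bZ/3$ and $s\in\bZ/c$. Put
$$
\textstyle q_i=\sum_sr_{is},\qquad p_i=q_i-t,\qquad
v=p_1+q_2=p_2+q_1.
$$
Apply \ref{enlarge} to $\sigma_0=\langle p_i,r_{is}\rangle$, with $h=1$ on
all these generators. We have $\G_v=\bZ/c$. A point
$\sum u_{is}r_{is}-mt$ lies in $\sigma_0$ if and only if all $u_{is}\ge0$
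and $0\le m\le\sum_i\min_su_{is}$. So each decomposition of $v$ is
obtained by grouping the terms of $p_1+\sum_sr_{2s}$ or of
$p_2+\sum_sr_{1s}$.

Let $R$ be as in \ref{factor}. We claim that $R$ is not the local ring of
$U_\tau$ along $\orb(\tau)$ for a cone with $\dim\tau\ge2$. Such a $\tau$
is $\G_v$-stable. Up to exchanging the indices 1 and 2, it is therefore
$\langle p_1,q_2\rangle$ or $\langle p_1,r_{21},r_{22}\rangle$. Let $X'$
be the toric $\bQ$-variety of the cone $\sigma'$ generated by $\G\tau$.
The edge vectors of $\sigma'$ are the conjugates of those of $\tau$. They
form two orbits, on which invariant linear forms take arbitrary values.
So every invariant toric divisor has a principal multiple. By averaging
over $\G$, the class group of $X'$ is torsion. Now Lemma \ref{purity}
shows that $Y$ and $X'$ have the same local ring at the center of $E_v$.
But $X'$ is singular there, since $p_1+q_2=p_2+q_1$. This proves the
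claim.

Let $c=1$. Then $h(v)=2$, so $\sum m_j\le2$. If $\dim R\ge2$, then
Proposition \ref{rigidity} contradicts the claim. So $E_v$ is essential.
It is $\G_v$-contractible by Lemma \ref{two}(i). This is (1).

Let $c=2$. By the claim, $E_v$ appears on every toric resolution. Give
height 0 to the generators of $\sigma_0$ and height 1 to the edge vectors
of $\sigma$. As in Lemma \ref{prescribe}, we get a projective modification
$X_1\to X$ which is an isomorphism over the smooth locus and whose fan
contains $\sigma_0$. Let $\chi_i$ be the monomial of the linear form
$u_{i1}-u_{i2}$. Let $Z_i$ be the closure of the hypersurface
$\chi_{i+1}=1$ of $\orb\langle p_i\rangle$. Then $Z=Z_1\cup Z_2\cup Z_3$
is defined over $\bQ$ and lies over $\Sing X$.

The chart of the face $\sigma_0\cap(u_{31}=u_{32}=0)$ is $W\times\bG_m^2$,
where $W$ is the variety of $3\times3$ matrices $(w_{ab})$ of rank $\le1$.
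The rows are indexed by $p_1,r_{21},r_{22}$ and the columns by
$p_2,r_{11},r_{12}$. The valuation $\nu_v$ is the order along
$\{0\}\times\bG_m^2$, and this locus is not contained in $Z_2$ or $Z_3$.
On $Z_1$ the first row vanishes and the other two agree. After a row
operation, $Z_1$ is defined by the entries of the first two rows.

So the blow-up of $Z_1$ has a chart $\bA^5\times\bG_m^2$ with coordinates
$$
w_{11},\quad w_{31},\quad w_{12}/w_{11},\quad w_{13}/w_{11},\quad
w_{21}/w_{11}.
$$
The center of $\nu_v$ is $(w_{11}=w_{31}=0)$, which is strictly contained
in the exceptional divisor $(w_{11}=0)$. Blow up $Z\subset X_1$ and
resolve the remaining singularities by Hironaka's theorem. The result
shows that $E_v$ is not essential.
\end{proof}

\end{document}
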